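# A short proof of the associativity threshold for set-associative caches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender, Das, Farach-Colton and Tagliavini proved that a randomly hashed cache of size $k$ and associativity $\omega(\log k)$, running any lazy stable policy, is $1$-competitive with a slightly smaller fully associative cache on sequences of polynomial length. We give a two-paragraph proof of a stronger statement: with high probability, the hashed cache contains the fully associative cache at all times. This yields their general tradeoff theorem, and their rehashing theorem becomes an application of it. We also give elementary proofs of their lower bound and of the stability of LRU-$K$ and LFU. The only outside tools are the union bound, Markov's inequality and Cauchy–Schwarz.

## 1. Model, known results, and what is new

### Model

We use the model of [1]. Caches start empty and fetch an item only when it is requested. For a deterministic paging policy $A$, let $A_a(\sigma)$ be the contents of a cache of size $a$ after the request sequence $\sigma$, and let $C(A_a,\sigma)$ be its number of misses. Let $\sigma[X]$ be the subsequence of requests to items in $X$.

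- $A$ is **lazy** if it evicts only on a miss with a full cache, and then evicts exactly one item.
- $A$ is **stable** if the following holds for all sizes $a>b$, sequences $\tau$, item sets $X$ and items $z\in X$. If $A_b$, after serving $\tau[X]$, responds to $z$ by evicting an item of $A_a(\tau z)$, then $A_b(\tau[X]z)\subseteq A_a(\tau z)$.
- $A$ is **conservative** if $A_a$ misses at most $a$ times on any block of consecutive requests that contains at most $a$ distinct items.

Let $\alpha<k$ divide $k$. The **$\alpha$-way set-associative cache** $H$ consists of $k/\alpha$ buckets, each running $A_\alpha$. A fully random hash function $h$ assigns items to buckets. The request sequence is fixed independently of $h$.

We compare $H$ with the **reference cache** $A_m$, where $m=(1-\delta)k$ is a positive integer and $0\le\delta<1$.

### Known results

The following theorems are due to Bender, Das, Farach-Colton and Tagliavini [1]. Theorem A is their main upper bound and our main target. Theorems B and C complete their description of the threshold.

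**Theorem A** ([1, Theorem 3]). *Let $A$ be lazy and stable, and let $\sqrt{12\ln(k/\alpha)/\alpha}\le\delta\le1/2$. If $|\sigma|=O(e^{\delta^2\alpha/24})$, then with probability at least $1-e^{-\delta^2\alpha/24}$,*
$$C(H,\sigma)\le C(A_m,\sigma)+O(1).$$

**Theorem B** ([1, Theorem 4]). *Let $A$ be conservative, $m\ge2\alpha$ and $c\ge1$. Suppose there are at least $16k\,e^{8\delta^2\alpha/(1-\delta)}$ items. Then for some $\sigma$ of length $O(c\alpha k\,e^{16\delta^2\alpha/(1-\delta)})$, with probability greater than $1/2$,*
$$C(H,\sigma)\ge c\,C(A_m,\sigma)+\omega(1).$$

**Theorem C** ([1, Theorem 5], with the parameters of its proof). *Let $\alpha=\omega(\log k)$, fix constants $c>d\ge2$, and let $\delta=\sqrt{36c\ln(k)/\alpha}$. Suppose set-associative LRU empties itself and draws a new hash function after every $k^d$ misses. Then on any $\sigma$, with probability $1-O(k^{-c})$, its cost is at most $(1+O(k^{1-d}))\,C(\mathrm{LRU}_m,\sigma)$.*

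I know of no proofs of these theorems other than those in [1]. Subsequent work on low-associativity caching includes [3].

### What is new

The proof of Theorem A in [1] counts the mistakes of $H$. It defines bad evictions and bad misses and constructs an injection from the latter to the former. It then bounds the maximum load over all buckets, estimates the expected number of bad evictions, and applies Markov's inequality to that number.

We show instead that $H$ makes no mistakes, so there is nothing to count. The proof examines one bucket for each miss of the reference cache. Its failure probability therefore depends on the reference *cost*, not on the length of the sequence. This is also what makes the separate analysis of Theorem C unnecessary.

| Result | Proof in [1] | Proof here |
|---|---|---|
| A | Charging lemma, maximum-load lemma, expected count of bad evictions | One induction and one union bound |
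| B | Quoted reverse Chernoff bound, negative association, Chernoff bound for negatively associated variables | Markov's inequality and a binomial estimate proved in full |
| C | Phases, subphases, three claims, a geometric tail sum | Our Theorem 1 applied once per hash function |
| Stability of LRU-$K$ and LFU | Monotone, self-similar families of orders | One invariant |

The statements also improve. Theorem 1 below has no additive error and needs no lower bound on $\delta$. In Theorem B, the constants $8$ and $16$ in the exponents become $2$ and $4$.

**Credit.** The observation that stability turns a harmful eviction into an overfull bucket is from [1], as is the form of the request sequence in Section 4. Comparing caches by inclusion goes back to Mattson et al. [4]. Bender et al. [2] use the absence of overfull buckets to analyze caches that explicitly simulate a fully associative one. Binomial tails appear in Smith's probabilistic analysis of set-associative LRU [5]. Our binomial estimates use standard methods: exponential moments, comparison of reflected terms, and change of measure.

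## 2. The main theorem

Put $u=\alpha/k$, so that $u\le 1/2$, and let
$$p=\Pr[\mathrm{Bin}(m-1,u)\ge\alpha].$$
This is the probability that a given member of a fixed set of $m$ items shares its bucket with at least $\alpha$ of the others. For $Z\sim\mathrm{Bin}(m,u)$, Markov's inequality applied to $(1-\delta)^{-Z}$ gives the usual Chernoff bound:
$$p\le\Pr[Z\ge\alpha]\le(1-\delta)^\alpha\Big(1+\frac{u\delta}{1-\delta}\Big)^m\le\big((1-\delta)e^\delta\big)^\alpha\le e^{-\delta^2\alpha/2}.\tag{1}$$

**Theorem 1.** *Let $A$ be lazy and stable, let $m>\alpha$, and let $\sigma$ be any sequence. With probability at least $1-p\,C(A_m,\sigma)$, the cache $H$ contains the reference cache at all times. In that event every miss of $H$ is a miss of $A_m$.*

**Proof.** Let $S_t$ be the contents of the reference cache after $t$ requests. Say that $S_t$ *fits* if at most $\alpha$ of its items hash to each bucket. The first $S_t$ that does not fit must arise from a reference miss whose item shares its bucket with at least $\alpha$ of the at most $m-1$ other items of $S_t$. The reference cache does not depend on $h$, so at each of its misses this has probability at most $p$. Hence all the $S_t$ fit with probability at least $1-p\,C(A_m,\sigma)$.

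Suppose they all fit. We show by induction that $H$ contains $S_t$ after $t$ requests, starting from $S_0=\emptyset$. Both caches hold the item just requested, so the inclusion can fail at step $t$ only if a bucket evicts an item of $S_t$ at that step. By stability, the $\alpha$ items in that bucket after the step also belong to $S_t$. Together with the evicted item, these are $\alpha+1$ items of $S_t$ with the same hash value. This is impossible because $S_t$ fits. ∎

**Deduction of Theorem A.** Put $w=e^{\delta^2\alpha/24}$, and let $|\sigma|\le Kw$ for a constant $K$. If $w<K$, then $C(H,\sigma)\le|\sigma|\le K^2$ always. If $w\ge K$, Theorem 1 and (1) give $C(H,\sigma)\le C(A_m,\sigma)$ except with probability at most $|\sigma|w^{-12}\le w^{-10}\le w^{-1}$.

**A boundary case.** The hypotheses of Theorem A imply $m>\alpha$, except when $k=2\alpha$ and $\delta=1/2$. Then $m=\alpha$, and stability, which requires unequal sizes, does not apply directly. This case is not addressed in [1].

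To cover it, use $A_{m+1}$ as the reference cache. The estimate (1) still applies, since it bounds the tail for $m$ trials. It remains to check that $A_{m+1}$ always contains $A_m$, and so misses no more often. This inclusion can fail only when $A_{m+1}$ evicts an item $x$. At that step $A_m$ is also full and also misses, so it evicts an item $y$. If $y=x$, the inclusion persists. Otherwise $y$ remains in $A_{m+1}$, and stability, with $X$ the set of all items, gives the inclusion. ∎

This completes the proof of Theorem A. The remaining sections prove the companion results.

## 3. Rehashing

**Theorem 2.** *Let $m>\alpha$, let $D\ge4k$ be an integer, and put $\varepsilon=k/D$. Suppose set-associative LRU empties itself and draws a new hash function after every $D$ misses. Then on any $\sigma$, with probability at least $1-2D^3p$, its cost is at most $(1+3\varepsilon)\,C(\mathrm{LRU}_m,\sigma)$.*

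Taking $D=k^d$ gives Theorem C, since in that setting (1) gives $2D^3p\le2k^{3d-18c}=O(k^{-c})$.

**Proof.** We may assume that $\sigma$ is nonempty and that $D^2p\le1/4$, since otherwise the claim is trivial. Let $T$ be the cost of the rehashing cache, and let $M=C(\mathrm{LRU}_m,\sigma)$. The rehashes divide $\sigma$ into $N$ nonempty *epochs*. We have $(N-1)D\le T$ and $T\ge1$, so $N\le T$.

The *cold cost* of an epoch is the cost of $\mathrm{LRU}_m$ on that epoch alone, starting empty. Starting empty adds at most $m$ misses, because after $m$ distinct items have been requested the state of LRU no longer depends on its initial state. So the cold costs sum to at most $M+m(N-1)\le M+\varepsilon T$.

Call an epoch *bad* if its actual cost exceeds its cold cost, and let $B$ be the number of bad epochs. Each epoch costs at most $D$, so
$$(1-\varepsilon)T\le M+DB.\tag{2}$$

Condition on the history before an epoch starts. Let $\rho$ be the longest prefix of the remaining requests on which $\mathrm{LRU}_m$, starting empty, has fewer than $D$ misses. This prefix does not depend on the new hash function. If the epoch is bad, its cold cost is less than $D$, so it is a prefix of $\rho$ and the conclusion of Theorem 1 fails for $\rho$. LRU is lazy and stable (Section 5), so this has probability at most $Dp$. Summing over epochs,
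$$\mathbb E B\le\sum_{j\ge1}Dp\,\Pr[N\ge j]=Dp\,\mathbb E N\le Dp\,\mathbb E T.$$

Taking expectations in (2) gives $(1-\varepsilon-D^2p)\,\mathbb E T\le M$. Hence $\mathbb E T\le2M$ and $\mathbb E[DB]\le2D^2pM$. By Markov's inequality, $DB\le\varepsilon M$ except with probability at most $2D^2p/\varepsilon\le2D^3p$. When $DB\le\varepsilon M$, (2) gives
$$T\le\frac{1+\varepsilon}{1-\varepsilon}M\le(1+3\varepsilon)M.\qquad∎$$

## 4. The lower bound

The same probability $p$ governs the lower bound. Put $R=e^{2\delta^2\alpha/(1-\delta)}$.

**Lemma 3.** *If $m\ge2\alpha$, then $p\ge1/(4R)$.*

**Proof.** Let $q=\alpha/m$ and $\beta=m-\alpha\ge\alpha$. Let $f$ be the probability mass function of $\mathrm{Bin}(m-1,q)$. For $|i|<\alpha$,
$$\frac{f(\alpha+i)}{f(\alpha+i-1)}=\frac{1-i/\beta}{1+i/\alpha}.$$
For $0\le j<\alpha$, multiplying over $-j\le i\le j$ gives
$$\frac{f(\alpha+j)}{f(\alpha-1-j)}=\prod_{i=1}^j\frac{1-i^2/\beta^2}{1-i^2/\alpha^2}\ge1.$$
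Thus $\sum_{i\ge\alpha}f(i)\ge1/2$.

Let $g$ be the mass function of $\mathrm{Bin}(m-1,u)$, so that $p=\sum_{i\ge\alpha}g(i)$. By Cauchy–Schwarz and the binomial theorem,
$$\frac14\le p\sum_{i=0}^{m-1}\frac{f(i)^2}{g(i)}=p\Big(1+\frac{(q-u)^2}{u(1-u)}\Big)^{m-1}\le p\exp\Big(\frac{\delta^2\alpha}{(1-\delta)(1-u)}\Big)\le pR.\qquad∎$$

**Theorem 4.** *Let $A$ be conservative, $m\ge2\alpha$ and $c\ge1$. Suppose there are at least $9mR$ items. Then for some $\sigma$ of length $O(c\alpha mR^2)$, with probability greater than $0.7$,*
$$C(H,\sigma)\ge c\,C(A_m,\sigma)+2k.$$

This implies Theorem B.

**Proof.** Let $s=\lceil8R\rceil$ and $t=\lceil8c\alpha s\rceil$. Then $sp\ge2$ by Lemma 3. Choose $s$ disjoint sets of $m$ items. Scan the first set $t$ times, then the second set $t$ times, and so on. The length is $mst=O(c\alpha mR^2)$. Since $A$ is conservative, $C(A_m,\sigma)\le ms$.

Let $Y_i$ be the fraction of items in set $i$ that share their bucket with at least $\alpha$ other items of that set. The $Y_i$ are independent, lie in $[0,1]$, and have mean $p$. Since $\prod_i(1-Y_i)\ge1-\sum_iY_i$, Markov's inequality gives
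$$\Pr\Big[\sum_iY_i<\tfrac12\Big]\le2\,\mathbb E\prod_i(1-Y_i)=2(1-p)^s\le2e^{-2}<0.3.$$

A bucket that receives $L>\alpha$ items of a set misses at least $L-\alpha\ge L/(\alpha+1)$ times in every scan of that set. So with probability greater than $0.7$,
$$C(H,\sigma)\ge\frac{tm}{\alpha+1}\sum_iY_i\ge\frac{tm}{4\alpha}\ge2cms\ge c\,C(A_m,\sigma)+ms.$$
Finally, $p\le mu/\alpha=m/k$ by Markov's inequality, so $ms\ge2m/p\ge2k$. ∎

## 5. Stable policies and the threshold

**LRU is stable.** Suppose the small cache evicts $x$. Every item it holds afterwards was requested more recently than $x$. The large cache holds the most recently requested distinct items, so if it holds $x$, it holds all of these too.

**LRU-$K$ and LFU are stable.** These policies evict the cached item of lowest rank. LRU-$K$ ranks an item by the time of its $K$-th most recent request, or $-\infty$ if there is none. LFU ranks it by its total number of requests. Ties are broken by a fixed order. In both cases a request can only move the requested item up the ranking, and deleting the requests outside $X$ does not change the ranking within $X$.

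Call an item *discarded* if it has been requested but is not cached. The following invariant holds.

> Every cached item, except possibly the one fetched last, outranks every discarded item.

It is vacuous before the first eviction, and hits preserve it. At an eviction, each survivor outranks the victim. At least one of these two items was not the last one fetched, so the survivor also outranks all previously discarded items.

Now suppose stability fails on request $z$. Then the small cache evicts some $x$ and keeps some $y$, while the large cache afterwards holds $x$ but not $y$. Neither item is $z$, and $y$ outranks $x$. By the invariant, $x$ is the item that the large cache fetched last. So $z$ was a hit in the large cache, and the invariant shows that $z$ outranked $y$ just before the request. At that moment $z$ was a discarded item of the small cache that outranked two of its cached items, $x$ and $y$. This contradicts the invariant. ∎

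**Corollary 5 (the threshold).** *Fix constants $c,r\ge1$, let the universe of items be infinite, and let $k$ be sufficiently large.*

1. *If $\alpha=\omega(\log k)$, there is an $m=(1-\Theta(\sqrt{\log(k)/\alpha}))k$ with the following property. For LRU, LRU-$K$ and LFU, and any $\sigma$ with $|\sigma|\le k^c$, we have $C(H,\sigma)\le C(A_m,\sigma)$ with probability at least $1-k^{-c}$.*
2. *If $\alpha=o(\log k)$ and $m=\lfloor k/r\rfloor$, then on some $\sigma$ of length at most $k^{1+o(1)}$, set-associative LRU costs at least $c\,C(\mathrm{LRU}_m,\sigma)+2k$ with probability greater than $0.7$.*

**Proof.** For part 1, take $m=\lfloor(1-\sqrt{4c\ln(k)/\alpha})k\rfloor$. Then $m>k/2\ge\alpha$, and $p\le k^{-2c}$ by (1). Apply Theorem 1.

For part 2, LRU is conservative: in a block with at most $m$ distinct items, a requested item stays cached until the block ends. Also $m\ge2\alpha$ and $R=e^{O(\alpha)}=k^{o(1)}$. Apply Theorem 4. ∎
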